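# A short proof of the Dunajski–Mason twistor theorem for the hyper-Kähler hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunajski and Mason showed that the sections of a twistor space with normal bundle $\mathcal O(n)\oplus\mathcal O(n)$ form a manifold carrying a solution of the second heavenly hierarchy and its Lax distribution. We give a short proof that uses neither deformation theory nor sheaf cohomology. The moduli space, its coordinates and its stability come from inverting one map whose derivative is the identity. The Lax system and the hierarchy are a single identity, proved by counting zeros.

## 1. The theorem

Let $\pi_0,\pi_1$ be homogeneous coordinates on $\mathbb P^1$ and put $\lambda=\pi_0/\pi_1$. Over $\lambda\ne\infty$ we trivialise $\mathcal O(k)$ by $\pi_1^k$, so that its global sections are the polynomials in $\lambda$ of degree at most $k$. Write $\Gamma$ for global holomorphic sections and $S'=\Gamma(\mathcal O(1))$. Then $\Gamma(\mathcal O(k))=\mathrm{Sym}^kS'$.

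Fix $n\ge1$. Let $Z$ be a complex threefold with

1. a holomorphic projection $\mu:Z\to\mathbb P^1$;
2. a holomorphic section $s$ of $\mu$ with normal bundle $\mathcal O(n)^{\oplus2}$;
3. a nondegenerate holomorphic 2-form $\Sigma$ on the fibres of $\mu$, with values in $\mu^*\mathcal O(2n)$.

We identify the normal bundle of a section $\sigma$ with $\sigma^*\ker d\mu$. A *fibre chart* is a holomorphic chart $(\lambda,\omega^0,\omega^1)$ whose first coordinate is $\mu$. It is a *Darboux chart* if $\Sigma=d\omega^0\wedge d\omega^1$. Darboux charts exist at $s(0)$: if $\Sigma=h\,d\omega^0\wedge d\omega^1$, replace $\omega^1$ by $\int h\,d\omega^1$.

For coordinates $x^{Ai}$, with $A=0,1$ and $0\le i\le n$, write $\partial_{Ai}=\partial/\partial x^{Ai}$ and
$$\{f,g\}=\partial_{00}f\,\partial_{10}g-\partial_{10}f\,\partial_{00}g .$$
The hierarchy and its Lax fields are, for $A,B=0,1$ and $0\le i,j<n$,
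$$\partial_{A,i+1}\partial_{Bj}\Theta-\partial_{B,j+1}\partial_{Ai}\Theta+\{\partial_{Ai}\Theta,\partial_{Bj}\Theta\}=0,\tag{H}$$
$$L_{Ai}=\partial_{Ai}-\lambda\big(\partial_{A,i+1}+\{\partial_{Ai}\Theta,\,\cdot\,\}\big).\tag{L}$$
The case $i=j=0$ of (H) is Plebański's second heavenly equation [11] on each four-dimensional slice on which the $x^{Ak}$ with $k\ge2$ are constant.

**Theorem** (Dunajski–Mason [5, Proposition 4.3]). *The holomorphic sections of $\mu$ near $s$ form a complex manifold $N$ of dimension $2n+2$, and they all have normal bundle $\mathcal O(n)^{\oplus2}$. Let $q:N\times\mathbb P^1\to Z$ be the evaluation map and let $D=\ker dq$.*

*(a) Each Darboux chart at $s(0)$ gives coordinates $x^{Ai}$ on $N$ and a holomorphic function $\Theta$ satisfying (H).*

*(b) There is a canonical rank 2 symplectic bundle $S$ on $N$, with canonical isomorphisms*
$$TN\cong S\otimes\mathrm{Sym}^nS',\qquad D\cong\mathcal O(-1)\otimes S\otimes\mathrm{Sym}^{n-1}S'.$$
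*The distribution $D$ is integrable, has rank $2n$, is tangent to the fibres of $N\times\mathbb P^1\to\mathbb P^1$, and is spanned by the fields (L).*

*(c) Hypothesis 2 and all these conclusions persist under small perturbations of the complex structure of $Z$ that preserve hypotheses 1 and 3.*

As in [5], the statement is local and $N$ is shrunk when necessary. Since the theorem applies at every section with normal bundle $\mathcal O(n)^{\oplus2}$, the canonical isomorphisms in (b) hold on the whole manifold of such sections. The symplectic forms identify $S$ and $S'$ with their duals, so the position of the spinor indices in [5] is immaterial.

## 2. Earlier proofs and what is new

The case $n=1$ is Penrose's nonlinear graviton construction [10] in Plebański's coordinates. The proof for general $n$ in [5], summarised in [6, Theorem 2.2], has three parts.

- The moduli space and its stability rest on Kodaira's theorems [8] and the vanishing of $H^1$ for the normal bundle and its endomorphism bundle.
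- The potential and the hierarchy are extracted from two Taylor coefficients of $q^*\Sigma$.
- The Lax system is obtained as the connecting map of a long exact sequence, identified by Serre duality. It is then brought to the form (L) by inverting a matrix and comparing coefficients.

Other treatments cover parts of the statement. Bielawski [2] obtains the factorisation of $TN$ by multiplying sections, again starting from Kodaira's theorem. Takasaki [12] develops the hierarchy from a Laurent expansion like (3) below. Bogdanov and Konopelchenko [3] obtain the potential and the Lax equations from a Hamiltonian $\bar\partial$-problem by Liouville's theorem, assuming that the problem has solutions. Adamo, Mason and Sharma [1] describe the case $n=1$ by a $\bar\partial$-equation and appeal to Kodaira for existence.

The theorem is not new. What is new is a complete elementary proof, with three simplifications.

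1. **Kodaira's theorems are not used.** We do not require the $\bar\partial$-problem to be Hamiltonian. A plain average of charts then produces one whose right side is compactly supported and vanishes to second order. A single inversion gives existence, completeness, the coordinates $x^{Ai}$ and stability.
2. **An explicit frame replaces the cohomology.** The fields $\partial_{00},\partial_{10}$ trivialise the twisted normal bundle of every nearby section. No rigidity theorem, long exact sequence, duality or gauge fixing is needed.
3. **The hierarchy needs no separate derivation.** The equations (H) are Taylor coefficients of the identity which says that $L_{Ai}$ lies in $D$.

The individual devices have precedents. Reducing a deformation problem to the inverse function theorem is Kuranishi's method, applied to submanifolds by Namba [9]. Averaging fibre charts also appears in Du, Guo and Xie [4, §4]. In Section 4, Steps 1 and 3 adapt the Liouville argument of [3], Step 2 is the argument of [5], and the factorisation of $TN$ is defined as in [2, 5]. No result of these papers is assumed.

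Besides elementary complex analysis and the Poincaré lemma, we use two standard facts.

**The Cauchy transform** [7, Theorem 1.2.2]. For $f\in C^1_c(\mathbb C)$, the function
$$Tf(z)=\frac1\pi\int_{\mathbb C}\frac{f(\zeta)}{z-\zeta}\,dA(\zeta)$$
is $C^1$ and satisfies $\partial_{\bar z}Tf=f$. Clearly $Tf=O(1/z)$ at infinity. As convolution with a locally integrable kernel, $T$ commutes with derivatives. It is therefore bounded in the $C^1$ norm of a disc, on functions supported in that disc.

**The inverse function theorem.** A holomorphic map $F$ of a Banach space with $F(0)=0$ and $F'(0)=I$ has a holomorphic inverse near $0$. Suppose that $F_0=F$, that each $F_t$ is holomorphic, and that $F_t(w)$ and $F_t'(w)$ are continuous in $(t,w)$. Then for $t$ near $0$ the local inverses exist on a fixed ball and depend continuously on $t$.

## 3. Jets are coordinates

Fix any fibre chart at $s(0)$. For a holomorphic section $\sigma$ uniformly close to $s$, define vectors $x^i=(x^{0i},x^{1i})\in\mathbb C^2$ by
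$$\omega(\sigma(\lambda))=\sum_{i=0}^nx^i\lambda^{n-i}+O(\lambda^{n+1}).$$

**Lemma.** *The map $\sigma\mapsto x$ is a homeomorphism from a neighbourhood of $s$ in the space of holomorphic sections onto a ball $N\subset\mathbb C^{2n+2}$. If $x\mapsto\sigma_x$ is its inverse, then $q(x,\lambda)=\sigma_x(\lambda)$ is holomorphic on $N\times\mathbb P^1$.*

A reader who grants Kodaira's theorem, as [5] does, may go straight to Section 4, because a section of $\mathcal O(n)$ is freely and uniquely determined by its $n$-jet. Here is a direct proof.

*Proof.* A change of fibre chart acts biholomorphically on $n$-jets of sections, so it suffices to treat one chart of our choice.

*Averaging the charts.* Fix an isomorphism of the normal bundle of $s$ with $E=\mathcal O(n)^{\oplus2}$. Cover $\mathbb P^1$ by finitely many discs $U_a$, of which only $U_0$ contains $\lambda=0$, such that there are holomorphic fibre coordinates near each $s(U_a)$. Subtract from these coordinates their values on $s$, and apply a linear map depending holomorphically on the base point. This gives fibre-preserving holomorphic maps $\varphi_a$ into $E|_{U_a}$ which vanish on $s$ and whose vertical derivative along $s$ is the fixed isomorphism.

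Take a smooth partition of unity $\rho_a$ on $\mathbb P^1$ subordinate to the cover, and put
$$\varphi=\sum_a\rho_a\varphi_a .$$
This map is smooth, fibre-preserving and holomorphic on each fibre. It vanishes on $s$ and has the same vertical derivative there as the $\varphi_a$. By compactness of $\mathbb P^1$, it is a diffeomorphism from a neighbourhood of $s(\mathbb P^1)$ onto a tube around the zero section of $E$. Near $\lambda=0$ it equals $\varphi_0$, which we take as our chart $\omega$.

*The equation for sections.* Over the plane $z=1/\lambda\in\mathbb C$, trivialise $E$ by $\pi_0^n$ and call the fibre coordinate $w\in\mathbb C^2$. Thus $w=z^n\omega$ for large $z$. If a $C^1$ section is given by $u(z)$ in holomorphic fibre coordinates $u$, its image $w(z)=\varphi(z,u(z))$ satisfies
$$\partial_{\bar z}w=\sum_a(\partial_{\bar z}\rho_a)\varphi_a+\frac{\partial\varphi}{\partial u}\,\partial_{\bar z}u .$$
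Since $\partial\varphi/\partial u$ is invertible, the section is holomorphic exactly when
$$\partial_{\bar z}w=Q(z,w),\qquad Q=\sum_a(\partial_{\bar z}\rho_a)\,\varphi_a\circ\varphi^{-1}.\tag{1}$$
The function $Q$ is smooth, is holomorphic in $w$, and vanishes for $|z|\ge R-1$ if $R$ is large. Moreover $Q=O(|w|^2)$, because each $\varphi_a\circ\varphi^{-1}=w+O(|w|^2)$ and $\sum_a\partial_{\bar z}\rho_a=0$.

*Solving it.* For small $w$ in $\mathcal B=C^1(\{|z|\le R\},\mathbb C^2)$, put
$$F(w)=w-T\,Q(\cdot,w).$$
By Cauchy's estimates, $Q=\sum_{|\alpha|\ge2}Q_\alpha(z)w^\alpha$ with $\|Q_\alpha\|_{C^1}\le Cr^{-|\alpha|}$ for some $C,r>0$. Since $C^1$ is a Banach algebra, $F$ is holomorphic near $0$, with $F(0)=0$ and $F'(0)=I$. So for small $x$ the equation
$$F(w)=\sum_{i=0}^nx^iz^i\tag{2}$$
has a unique small solution $w_x$, and it is holomorphic in $x$.

The solutions of (2) are exactly the sections we seek. Suppose first that $\sigma$ is holomorphic and uniformly close to $s$. By Cauchy's estimates it is $C^1$-close to $s$, so its image $w$ is small in $\mathcal B$. By (1), $w-TQ(\cdot,w)$ is entire. At infinity it equals $\sum x^iz^i+O(1/z)$, where $x$ is the jet of $\sigma$. Liouville's theorem gives (2).

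Conversely, extend $w_x$ to $\mathbb C$ as $\sum x^iz^i+TQ(\cdot,w_x)$. Then $z^{-n}w_x$ is holomorphic on $|z|\ge R$, including $\infty$, and is small there by the maximum principle. So $w_x$ is a section of $E$ that lies in the tube and solves (1). Hence $\sigma_x=\varphi^{-1}\circ w_x$ is a holomorphic section with jet $x$.

The maps $\sigma\mapsto x$ and $x\mapsto\sigma_x$ are continuous. Finally, $q$ is continuous, holomorphic in $\lambda$, and holomorphic in $x$ because $\varphi^{-1}$ is holomorphic on fibres. So $q$ is holomorphic. ∎

The $x^{Ai}$ are holomorphic functions of the parameters in any holomorphic family of sections near $s$. Thus $N$ is the moduli space, and its complex structure does not depend on any choice.

## 4. Proof of (a) and (b)

Apply the Lemma with a Darboux chart. Near $\lambda=0$ we have
$$w:=\lambda^{-n}\,\omega\circ q=\sum_{i=0}^nx^i\lambda^{-i}+\sum_{j\ge0}y_j(x)\,\lambda^{j+1},\tag{3}$$
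with holomorphic coefficients $y_j=(y_j^0,y_j^1)$.

Let $E_x$ be the normal bundle of $\sigma_x$. Differentiating the family along $v\in T_xN$ gives a section $\hat v=dq(v)\in\Gamma(E_x)$. In the chart, $\hat v=\lambda^n\,v(w)$. Let $e_0,e_1$ be the standard basis of $\mathbb C^2$.

**Step 1: a frame.** By (3), $\hat\partial_{A0}=\lambda^n(e_A+O(\lambda))$. So
$$g_A=\hat\partial_{A0}/\pi_0^n$$
is a global holomorphic section of $E_x(-n)$. The function $\Sigma(g_0,g_1)$ is holomorphic on $\mathbb P^1$ and equals $1$ at $\lambda=0$, so it equals $1$ everywhere. Hence $g_0,g_1$ is a frame of $E_x(-n)$, holomorphic in $x$. In particular $E_x\cong\mathcal O(n)^{\oplus2}$.

**Step 2: the potential.** For $u,v\in T_xN$, the section $\Sigma(\hat u,\hat v)$ of $\mathcal O(2n)$ is a polynomial of degree at most $2n$. It equals $\lambda^{2n}(dw^0\wedge dw^1)(u,v)$, where $d$ acts on $x$ only. So the coefficient of $\lambda^1$ in $dw^0\wedge dw^1$ vanishes. By (3), this coefficient is
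$$\sum_{j=0}^n\big(dx^{0j}\wedge dy_j^1+dy_j^0\wedge dx^{1j}\big)=-\,d\sum_{j=0}^n\big(y_j^1\,dx^{0j}-y_j^0\,dx^{1j}\big).\tag{4}$$
As $N$ is a ball, there is a holomorphic function $\Theta$ on $N$ with
$$y_j=(-\partial_{1j}\Theta,\ \partial_{0j}\Theta),\qquad 0\le j\le n.\tag{5}$$

**Step 3: the Lax system and the hierarchy.** Define $L_{Ai}$ by (L). By (5), $\{\partial_{Ai}\Theta,x^0\}=\partial_{Ai}y_0$. So $L_{Ai}$ sends the first sum in (3) to $-\lambda\,\partial_{Ai}y_0$. This cancels the lowest term coming from the second sum, and leaves
$$L_{Ai}w=\sum_{j\ge0}\lambda^{j+2}\Big(\partial_{Ai}y_{j+1}-\partial_{A,i+1}y_j-\{\partial_{Ai}\Theta,y_j\}\Big).\tag{6}$$
Since $L_{Ai}$ has degree one in $\lambda$, its image $dq(L_{Ai})$ is a global section of $E_x(1)\cong\mathcal O(n+1)^{\oplus2}$. In the chart it equals $\lambda^nL_{Ai}w$, which by (6) vanishes to order at least $n+2$ at $\lambda=0$. Therefore it is zero.

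This says that $L_{Ai}$ lies in $D$. It also says that every coefficient in (6) vanishes. By (5), the coefficients with $j<n$ are exactly the equations (H). This proves (a).

**Step 4: the factorisations.** Put $S_x=\Gamma(E_x(-n))$. By Step 1 these spaces form a holomorphic bundle $S$ with frame $g_0,g_1$ and symplectic form $\Sigma$, and multiplication gives
$$\Gamma(E_x)=S_x\otimes\mathrm{Sym}^nS'.$$
The map $v\mapsto\hat v$ is injective, because the $n$-jet of $\hat v$ at $\lambda=0$ lists the components of $v$. Both spaces have dimension $2n+2$, so this map is an isomorphism $TN\cong S\otimes\mathrm{Sym}^nS'$.

Since $\mu\circ q$ is the projection to $\mathbb P^1$, the distribution $D$ is tangent to the fibres of that projection, and
$$D_{(x,\lambda)}=\{v\in T_xN:\hat v(\lambda)=0\}.$$
A binary form vanishes at a point exactly when it is divisible by a linear form vanishing there. These linear forms make up a line subbundle $\mathcal O(-1)\subset\mathbb P^1\times S'$. Hence
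$$D\cong\mathcal O(-1)\otimes S\otimes\mathrm{Sym}^{n-1}S'.$$
So $D$ has constant rank $2n$, and it is integrable because it is the kernel of $dq$.

The $2n$ fields $L_{Ai}$ are sections of $D(1)$, which is trivial on each $\{x\}\times\mathbb P^1$. They are independent at $\lambda=0$, where they equal $\partial_{Ai}$, so they are independent for every $\lambda$. Thus they span $D$, and they correspond to a frame of $S\otimes\mathrm{Sym}^{n-1}S'$ on $N$. This proves (b). ∎

## 5. Proof of (c)

As in [5, §4.4], one perturbs the complex structure by varying the patching functions. Precisely, let $Z_t$ be a family with $Z_0=Z$, where $t$ ranges over a metric space. Near $s(\mathbb P^1)$ the total space is covered by charts $(\lambda,u,t)$, whose transition functions $u'=G(\lambda,u,t)$ are continuous, and holomorphic in $(\lambda,u)$. Each $Z_t$ carries a form $\Sigma_t$ as in hypothesis 3. This includes differentiable and holomorphic families preserving hypotheses 1 and 3.

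In the proof of the Lemma, take the fibre coordinates from these charts, and define the $\varphi_a$ on $Z_t$ by the same formulas as on $Z_0$. By Cauchy's estimates, all $(\lambda,u)$-derivatives of the transition functions are continuous in $t$. So for $t$ near $0$ the map $\varphi_t$ has an inverse on a fixed tube, and $Q_t$ depends continuously on $t$ together with its derivatives. It is still holomorphic in $w$ and zero for $|z|\ge R-1$.

Only the property $Q=O(|w|^2)$ can be lost, and it served only to give $F(0)=0$ and $F'(0)=I$. The inverse function theorem with a parameter needs these only at $t=0$. So $F_t(w)=\sum x^iz^i$ has a unique small solution for $t$ near $0$ and $x$ in a fixed ball, holomorphic in $x$ and continuous in $t$. The conclusion of the Lemma therefore holds for $Z_t$, with $s$ replaced by the section $s_t$ given by $x=0$.

Section 4 uses only that conclusion and hypotheses 1 and 3, so it applies to $Z_t$. In particular, Step 1 shows that $s_t$ has normal bundle $\mathcal O(n)^{\oplus2}$. If $\Sigma_t$ is continuous in $t$, then so are the Darboux chart constructed in Section 1, the expansion (3), and $\Theta_t$, normalised to vanish at a fixed point. ∎

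This completes the proof of the theorem.

## Appendix: the converse

In [6] the theorem is restated as a one-to-one correspondence. For completeness we give the inverse construction, which is the leaf-space construction of [5, §4.2]. Nothing above depends on it.

Let $\Theta$ solve (H) near a point, which by translation we take to be $x=0$. The fields $L_{Ai}$ are independent at $\lambda=0$. For $\lambda\neq0$, including $\infty$, they are triangular modulo $\partial_{00},\partial_{10}$, and so again independent. They commute, because $[L_{Ai},L_{Bj}]=\lambda^2\{K,\cdot\}$, where $K$ is the left side of (H). So they span the tangent distribution $D$ of a holomorphic foliation.

For small $\varepsilon$, and using the standard Hermitian product, the manifold
$$Z=\{(x,\lambda):x\perp D_{(0,\lambda)},\ |x|<\varepsilon\}$$
is a smooth transversal. Local first integrals make it a complex threefold over $\mathbb P^1$, with section $s(\lambda)=(0,\lambda)$. Sliding along local leaves gives a holomorphic submersion $q$ from a neighbourhood of $\{0\}\times\mathbb P^1$ to $Z$.

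Contract the coordinate volume form with all the $L_{Ai}$. This gives an $\mathcal O(2n)$-valued 2-form $\Omega$ in the $x$ variables with kernel $D$. Choose its sign so that $\Omega(\partial_{00},\partial_{10})=\lambda^{2n}$. The $L_{Ai}$ commute and are divergence-free, so they preserve $\Omega$. Hence $\Omega=q^*\Sigma$ for a form $\Sigma$ as in hypothesis 3.

Define $y_0,\dots,y_n$ by (5), and let $\tilde w$ be the series (3) cut off after $j=n$. By (6) and (H), $L_{Ai}(\lambda^n\tilde w)=O(\lambda^{2n+2})$. Near $\lambda=0$, let $\omega$ be the pair of first integrals equal to $\lambda^n\tilde w$ on the slice $x^0=\dots=x^{n-1}=0$. Then
$$\omega=\lambda^n\tilde w+O(\lambda^{2n+2}).$$
Indeed, a leading coefficient of the difference of lower order would be killed by all $\partial_{Ai}$ with $i<n$ and would vanish on the slice. So $(\lambda,\omega)$ is a fibre chart on $Z$. Step 1 gives hypothesis 2, and the Lemma identifies $x$-space with the moduli space.

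Write $\Omega=h\,d\omega^0\wedge d\omega^1$. Evaluating on $(\partial_{00},\partial_{10})$ gives $h=1+O(\lambda)$. Suppose that $h=1+h_k\lambda^k+\cdots$ with $1\le k\le2n+1$, and choose $i,j\le n$ with $i+j=k-1$. On $(\partial_{0i},\partial_{1j})$, the form $d\omega^0\wedge d\omega^1$ has leading term $\lambda^{2n+1-k}$, and by (4) and (5) it has no $\lambda^{2n+1}$ term. Since $\Omega$ has degree at most $2n$, we get $h_k=0$.

Thus $h=1+O(\lambda^{2n+2})$. Replacing $\omega^1$ by $\int_0^{\omega^1}h\,d\omega^1$ gives a Darboux chart without changing $x$ or $y_0,\dots,y_n$. In this chart the theorem returns $\Theta$, up to a constant.

Finally, suppose that $\Theta$ came from a twistor space. Its evaluation map restricts to an isomorphism from the transversal onto a neighbourhood of $s(\mathbb P^1)$. Its form $q^*\Sigma$ equals $\Omega$, because both have kernel $D$ and, by Step 1, both take the value $\lambda^{2n}$ on $(\partial_{00},\partial_{10})$. So the twistor space is recovered near $s$.
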